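\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\inc}{inc}

\begin{document}

\title[The excluded minors for the Aharoni--Korman conjecture]{The countable Aharoni--Korman conjecture has exactly two excluded minors}
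\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{spine} of a poset is a chain which meets every part of some partition of the poset into antichains.
Aharoni and Korman conjectured that forbidding infinite antichains guarantees a spine, and Hollom refuted this with a countable example.
We show that his example is essentially the only countable one.
If $H$ denotes one explicit half of it, then every countable poset without a spine can be turned into $H$, or into the reverse of $H$, by deleting points and adding relations.
It follows that every countable poset of finite width has a spine, and that the least ordinal width of a countable poset without a spine is exactly $\omega\cdot 2$.
\end{abstract}

\maketitle

\section{Introduction}

Every finite poset can be partitioned into antichains which all meet a single chain.
A chain which admits such a partition is called a \emph{spine}.
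In 1992, Aharoni and Korman proposed the following extension of this fact, now also known as the fishbone conjecture.

\begin{conjecture}[\cite{AK}, the case $k=1$ of Conjecture 4.1]\label{conj:ak}
Every poset with no infinite antichain has a spine.
\end{conjecture}

Hollom \cite{H1} found a countable counterexample.
This leaves the problem of deciding what should have been forbidden in place of an infinite antichain, and in particular whether there are other counterexamples which fail for different reasons.
We solve this problem for countable posets.

The hypothesis of Conjecture \ref{conj:ak} survives both the deletion of points and the addition of relations, which suggests the following notion of containment.

\begin{definition}
A poset $Q$ is a \emph{minor} of a poset $P$ if there is a map $f\colon Q\to P$ such that $f(p)\leq f(q)$ implies $p\leq q$.
\end{definition}

Such a map is injective, so $Q$ is obtained from a subposet of $P$ by adding relations.
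The minor relation is transitive, and is known as \emph{reflection} in the theory of well-quasi-orders (see \cite{V}).
Conjecture \ref{conj:ak} asserts that excluding one minor, the infinite antichain, is enough to produce a spine.
The correct minor to exclude turns out to be the following half of Hollom's poset, together with its reverse.

\begin{example}\label{ex:H}
Let $H=\{(x,y,n)\in\NN^3 : x\leq y\}$, where $(x,y,n)\leq(u,v,m)$ if and only if one of the following holds:
\begin{itemize}
\item $n\geq m+2$;
\item $n=m$, $x\leq u$ and $y\leq v$;
\item $n=m+1$, and either $x<u$ or $x+y\leq 2(u+v)$.
\end{itemize}
This is the order which $H$ inherits from the counterexample in \cite{H1}.
The points with last coordinate $n$ form the \emph{level} $L_n$.
\end{example}

Writing $P^*$ for the reverse of $P$, we can state our main result.

\begin{theorem}\label{thm:main}
Every countable poset without a spine has $H$ or $H^*$ as a minor.
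The posets $H$ and $H^*$ have no spine, and neither is a minor of the other.
\end{theorem}

Thus \emph{all minors of a countable poset $P$ have spines if and only if neither $H$ nor $H^*$ is a minor of $P$}.
In other words, the theorem identifies the largest minor-closed class of countable posets in which the conclusion of Conjecture \ref{conj:ak} holds.
No assumption on antichains is needed, as every countable poset is a minor of an infinite antichain.

Hollom \cite{H1} asked whether all posets of finite width have spines, and noted that this was open even for countable posets of width $3$.
Theorem \ref{thm:main} gives a positive answer for countable posets, and locates the exact width at which the conjecture first fails.
For a poset $P$ with no infinite antichain, write $\inc(x)$ for the set of points incomparable with $x$, and define the \emph{ordinal width} (see \cite{KT,AB}) recursively by
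\[
w(P)=\sup\{w(\inc(x))+1 : x\in P\}.
\]
This agrees with the usual width when either is finite.

\begin{corollary}\label{cor:width}
Every countable poset $P$ with $w(P)<\omega\cdot2$ has a spine.
This is best possible, since $w(H)=\omega\cdot 2$.
\end{corollary}

Concretely, a countable poset has a spine whenever there is an integer $c$ such that no antichain of size $c$ extends to arbitrarily large antichains.

\subsection{Terminology and notation}

Subsets of a poset carry the induced order, and increasing and decreasing sequences are always infinite and strictly monotone.
We write $\up x=\{y: y\geq x\}$, $\dn x=\{y:y\leq x\}$ and $[x,y]=\up x\cap\dn y$.
A poset is \emph{FAC} if it has no infinite antichain, and is a \emph{wqo} if it also has no decreasing sequence.
An \emph{ideal} will always mean a non-empty, upward directed down-set \emph{with no maximal element}.
A down-set is \emph{open} if it is non-empty and has no maximal element.

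We use the following standard facts, for which see \cite{F}.
\begin{itemize}
\item Every infinite FAC poset contains an increasing or a decreasing sequence.
\item Each up-set of a wqo is generated by its finitely many minimal elements. A wqo has no decreasing sequence of down-sets, and no sequence $(x_i)$ with $x_i\not\leq x_j$ for all $i<j$.
\item Each down-set of an FAC poset is a finite union of directed down-sets \cite{B}.
\end{itemize}
By the last fact, an open down-set of an FAC poset is the union of finitely many ideals, none containing another. We call these its \emph{components}.

The next notion is due to Hollom \cite{H2}.

\begin{definition}
A set $S$ \emph{absorbs} a point $x$ if $\inc(x)\cap S$ is infinite.
A \emph{tube} is a set which absorbs none of its own points.
A tube $T\subseteq X$ is a \emph{maximal tube of $X$} if it absorbs every point of $X\setminus T$.
\end{definition}

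\subsection{Known results}

Conjecture \ref{conj:ak} was proved for width $2$ by Aharoni and Korman \cite{AK}.
Duffus and Goddard \cite{DG} proved it for posets without infinite intervals, and for products of a chain with a finite poset.
Zaguia \cite{Z} proved it for $N$-free posets, and also obtained the following result, which we will use.

\begin{theorem}[\cite{Z}]\label{thm:zaguia}
A poset in which every point is incomparable with only finitely many others has a spine.
\end{theorem}

The closest work to ours is Hollom's paper \cite{H2}.
There he shows that a countable poset with a maximal tube has a spine.
He then constructs maximal tubes in all countable FAC posets which are \emph{vacillating}, meaning that no saturated chain, or its reverse, is an $\omega$-indexed sum of infinite co-well-founded chains.

That theorem and ours have incomparable hypotheses.
The sum of copies of $\omega$ indexed by $\omega^*$ is a chain which is not vacillating.
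On the other hand, replacing each point of $H$ by a copy of $\mathbb{Q}$ gives a vacillating poset with $H$ as a minor.
The difference is that Theorem \ref{thm:main} extracts from any failure of the conjecture a poset for which the conjecture itself fails.

We follow \cite{H2} in looking for maximal tubes, but we find them by another method.
Its first step, Lemma \ref{lem:zorn}, adapts Neumann-Lara's construction of kernels of digraphs from semikernels \cite{NL}.

\section{Proof of main result}

The proof has three stages.
We first develop some tools for building maximal tubes.
We then show that a countable FAC poset on which these tools fail contains, up to reversal, a poset of a restricted shape which we call a cascade.
Finally, and this is the main step, we find $H$ in every cascade.

\subsection{Building maximal tubes}

We include a proof of Hollom's reduction for completeness.

\begin{lemma}[\cite{H2}]\label{lem:tube}
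A countable poset $P$ with a maximal tube $T$ has a spine.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:zaguia}, $T$ has a partition into antichains which all meet some chain.
Let $x\in P\setminus T$.
Since $T$ is FAC, $\inc(x)\cap T$ contains a monotone sequence, say $t_0<t_1<\cdots$.
Let $A_i$ be the part containing $t_i$; these parts are distinct.

For large $i$ the part $A_i$ misses $\inc(t_0)$, so each $a\in A_i$ lies above $t_0$.
Each such $a$ is also comparable with, and hence below, $t_j$ for all large $j$.
Thus $A_i\subseteq\inc(x)$ for all large $i$.
We may therefore enumerate $P\setminus T$ and add its points to pairwise distinct parts.
\end{proof}

Call a poset \emph{good} if each of its subsets has a maximal tube, and \emph{bad} otherwise.
Call $S\subseteq X$ \emph{safe in $X$} if $S$ is a tube and, for each $s\in S$, all but finitely many points of $\inc(s)\cap X$ are absorbed by $S$.

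\begin{lemma}\label{lem:zorn}
A poset is good if and only if each of its non-empty subsets $X$ has a non-empty subset which is safe in $X$.
\end{lemma}

\begin{proof}
A maximal tube of a non-empty set is non-empty and safe, which gives one direction.

For the other, fix a subset $X$.
Let $S$ be the union of a nested family $(S_i)$ of sets which are safe in $X$.
No point of $S$ is absorbed by any $S_i$, as it lies in a tube containing $S_i$.
So each $s\in S_i$ is incomparable with only finitely many points of $S$, and it follows that $S$ is safe.
By Zorn's lemma there is thus a maximal safe set $S$.

Let $Y$ be the set of points of $X\setminus S$ not absorbed by $S$.
If $Y\neq\varnothing$, take a non-empty $S'$ which is safe in $Y$.
Each point of $S$ is incomparable with only finitely many points of $S\cup Y$, and each point of $S'$ is incomparable with only finitely many points of $S$.
Hence $S\cup S'$ is safe in $X$, a contradiction.
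So $Y=\varnothing$, and $S$ is a maximal tube of $X$.
\end{proof}

\begin{lemma}\label{lem:upset}
Let $U$ be a non-empty up-set of $X$ with no minimal element, and let $T$ be a maximal tube of $U$.
Then every point of $T$ has infinitely many points of $T$ below it, and $T$ is safe in $X$.
\end{lemma}

\begin{proof}
Suppose that only finitely many points of $T$ lie below $t\in T$.
Then all but finitely many points of $T$ lie above $t$.
So none of the infinitely many points of $U$ below $t$ is absorbed by $T$.
All of them therefore belong to $T$, a contradiction.

If $x\in X\setminus U$ is incomparable with $t\in T$, then it is incomparable with every point of $T$ below $t$, since $U$ is an up-set.
So $T$ absorbs $x$.
As $T$ also absorbs all of $U\setminus T$, it is safe in $X$.
\end{proof}

\begin{lemma}\label{lem:wqo}
Every wqo is good.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:zorn}, it is enough to find a non-empty safe set in a non-empty wqo $X$.
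If $X$ is finite, take $X$ itself.
Otherwise $X$ contains an increasing sequence and hence an ideal, and we take a minimal ideal $I$.

Let $x\in I$.
The down-set $I\setminus\up x$ is finite, as otherwise it would contain a smaller ideal.
So $I$ is a tube.
A point outside $I$ which is incomparable with $x$ is incomparable with all of $I\cap\up x$, and so is absorbed by $I$.
Thus $I$ is safe.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $D$ be a down-set of an FAC poset $X$, and let $U=X\setminus D$.
If $D$ and $U$ are good, then so is $X$.
\end{lemma}

\begin{proof}
The hypotheses pass to subsets, so we need only find a non-empty safe set when $X\neq\varnothing$.
If $U$ contains a decreasing sequence, then we apply Lemma \ref{lem:upset} to the up-set which this sequence generates.
We may thus assume that $U$ is a wqo.

Let $S$ be a maximal tube of $D$, let $U'$ be the set of points of $U$ not absorbed by $S$, and let $T$ be a maximal tube of $U'$.
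If $s\in S$ is incomparable with $t\in T$, then $s$ is incomparable with every point of $T$ below $t$, because $D$ is a down-set.
So $s$ is incomparable with one of the finitely many minimal elements of $T$, none of which is absorbed by $S$.
It follows that the set $F$ of points of $S$ absorbed by $T$ is finite.

Now $(S\setminus F)\cup T$ is a tube.
The set $S\setminus F$ absorbs every point of $D\setminus S$ and of $U\setminus U'$, while $T$ absorbs every point of $F$ and of $U'\setminus T$.
So $(S\setminus F)\cup T$ is a maximal tube of $X$.
\end{proof}

\subsection{Reduction to cascades}

\begin{definition}
A \emph{cascade} is a non-empty countable poset $Q$ such that $Q\setminus\dn z$ is a wqo for every $z\in Q$, and no non-empty set is safe in $Q$.
\end{definition}

\begin{proposition}\label{prop:cascade}
If $P$ is a bad countable FAC poset, then $P$ or $P^*$ contains a cascade.
\end{proposition}

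\begin{proof}
Choose a bad set $X\subseteq P$ with $w(X)$ least, and work inside $X$.
Then $\inc(x)$ is good for every $x\in X$.

We claim that there is a bad $Y\subseteq X$ such that either $\up y\cap Y$ is good for all $y\in Y$, or $\dn y\cap Y$ is good for all $y\in Y$.
Suppose not.
Fix $x\in X$, and put
\[
A=\{y\geq x : [x,y]\text{ is good}\},\qquad B=\{y\leq x : [y,x]\text{ is good}\}.
\]
By our supposition, $A$ and $B$ are good.
Two applications of Lemma \ref{lem:glue} show that $N=B\cup\inc(x)\cup A$ is good.

Suppose that $z\notin N$ is incomparable with some $y\in N$.
By symmetry we may assume that $z>x$.
No point of $[x,z]$ is at or above $y$, so $[x,z]$ is the union of its down-set $[x,z]\cap\dn y$ and a subset of $\inc(y)$.
The former set is either empty, or else $y\in A$ and it is contained in the good set $[x,y]$.
So $[x,z]$ is good by Lemma \ref{lem:glue}, contradicting $z\notin A$.

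Thus every $x\in X$ lies in a good set $N$ whose points are comparable with all points outside $N$.
If $x\in X'\subseteq X$, then a maximal tube of $N\cap X'$ is non-empty and safe in $X'$.
So $X$ is good by Lemma \ref{lem:zorn}.
This contradiction proves the claim.

Reversing $P$ if necessary, assume that $\up y\cap Y$ is good for all $y\in Y$.
By Lemma \ref{lem:zorn}, there is a non-empty $Q\subseteq Y$ in which no non-empty set is safe.
For $z\in Q$, the set $Q\setminus\dn z$ is an up-set of $Q$.
It is good by Lemma \ref{lem:glue}, being made up of a subset of $\inc(z)$ and a subset of $\up z\cap Y$.
If it contained a decreasing sequence, then Lemma \ref{lem:upset} would give a non-empty safe set in $Q$.
So it is a wqo, and $Q$ is a cascade.
\end{proof}

\subsection{Finding $H$ in a cascade}

\begin{proposition}\label{prop:minor}
Every cascade has $H$ as a minor.
\end{proposition}

Fix a cascade $Q$ throughout this subsection.
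Note that $Q$ is FAC.
Our plan is to find ideals $R_{n,x}$ of $Q$ which imitate the chains $\{(x,y,n):y\geq x\}$ of $H$, and then to choose points far up in these ideals.

\begin{observation}\label{obs:basic}
The following hold for each $z\in Q$.
\begin{enumerate}
\item\label{o:below} There is a point $z^-<z$ which lies below every point of $Q\setminus\dn z$. In particular, each down-set not contained in $\dn z$ contains $z^-$.
\item\label{o:wf} There are only countably many down-sets containing $z$, and there is no decreasing sequence of them.
\item\label{o:ideal} The set $\dn z$ contains an ideal.
\end{enumerate}
\end{observation}

\begin{proof}
By Lemma \ref{lem:wqo}, $Q$ contains a decreasing sequence, and this sequence eventually enters $\dn y$ for every $y\in Q$.
Since $Q\setminus\dn z$ is generated by finitely many minimal elements, a late enough term serves as $z^-$.
Part \ref{o:wf} holds because the complement of a down-set containing $z$ is an up-set of the countable wqo $Q\setminus\dn z$.

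For \ref{o:ideal}, the set $\inc(z^-)$ is infinite, since $\{z^-\}$ is not safe.
It is a wqo and is contained in $\dn z$, so $\dn z$ contains an increasing sequence.
\end{proof}

For an ideal $I$, let $U(I)$ be its set of upper bounds, which is disjoint from $I$.
For a down-set $G$, write $I\prec G$ if $G$ contains an upper bound of $I$.
We say that an ideal $J$ \emph{follows} $I$ if $J\cap U(I)$ has a maximal tube which is cofinal in $J$.
In that case $I\prec J$, and so $I\subsetneq J$.

\begin{lemma}\label{lem:follow}
The following hold for ideals of $Q$.
\begin{enumerate}
\item\label{f:exist} If $I\prec J$, then $I$ is followed by an ideal $K\subseteq J$ with $K\not\prec J$.
\item\label{f:limit} If $J_{m+1}$ follows $J_m$ for all $m\geq0$, then $\bigcup_m J_m$ follows $J_0$.
\item\label{f:wf} There is no sequence $J_0,J_1,\dotsc$ in which $J_m$ follows $J_{m+1}$ for all $m\geq 0$.
\end{enumerate}
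\end{lemma}

\begin{proof}
For \ref{f:exist}, the set $V=J\cap U(I)$ is a non-empty wqo with no maximal element.
Let $T$ be a maximal tube of $V$, which exists by Lemma \ref{lem:wqo}.
By the dual of Lemma \ref{lem:upset}, every point of $T$ has infinitely many points of $T$ above it.
If $t,t'\in T$ and $t\not\leq t'$, then no point above $t$ is at or below $t'$, so all but finitely many of the points of $T$ above $t$ are above $t'$.
Thus $T$ is directed, and it generates an ideal $K\subseteq J$ which follows $I$.
An upper bound of $K$ in $J$ would be a point of $V\setminus T$ not absorbed by $T$, so $K\not\prec J$.

For the other two parts, we use the following remark.
\begin{equation}\label{eq:absorb}
\text{A cofinal subset of an ideal $J$ absorbs every point outside $J\cup U(J)$.}
\end{equation}
Indeed, such a point fails to be above some $j\in J$, and so is incomparable with all of $J\cap\up j$.

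For \ref{f:limit}, let $T_m$ witness that $J_{m+1}$ follows $J_m$.
Each $T_m$ lies entirely below $T_{m+1}$, so $T=\bigcup_mT_m$ is a tube, and it is cofinal in $J=\bigcup_mJ_m$.
Let $x\in (J\cap U(J_0))\setminus T$, and take $m$ with $x\in J_{m+1}\setminus J_m$.
If $x\in U(J_m)$, then $T_m$ absorbs $x$.
Otherwise $m\geq1$, and $T_{m-1}$ absorbs $x$ by \eqref{eq:absorb}.
So $T$ is a maximal tube of $J\cap U(J_0)$.

For \ref{f:wf}, suppose that $T_m$ witnesses that $J_m$ follows $J_{m+1}$ for each $m$.
Again $T=\bigcup_mT_m$ is a tube.
By Observation \ref{obs:basic}\ref{o:wf} we have $\bigcap_mJ_m=\varnothing$.
So each $x\in J_0\setminus T$ lies in some $J_m\setminus J_{m+1}$, and is absorbed by $T_m$ or $T_{m+1}$ as before.
A point outside $J_0$ which is incomparable with a point of $T$ is not in $U(J_0)$, and so is absorbed by $T_0$.
Hence $T$ is non-empty and safe in $Q$, a contradiction.
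\end{proof}

By Lemma \ref{lem:follow}\ref{f:wf}, we can give each ideal an ordinal \emph{rank}
\[
\rho(J)=\sup\{\rho(I)+1 : J\text{ follows }I\}.
\]
Choose $z^*\in Q$ to minimise $\alpha=\sup\{\rho(I)+1: I\subseteq\dn z^*\}$.
From now on we consider only ideals contained in $\dn z^*$.
They all have rank less than $\alpha$.
By minimality,
\begin{equation}\label{eq:cofinal}
\text{for all $z\leq z^*$ and $\beta<\alpha$, there is an ideal $I\subseteq\dn z$ with $\rho(I)\geq\beta$.}
\end{equation}

Moreover, $\alpha$ is a non-zero limit ordinal.
To see this, take an ideal $J$, which exists by Observation \ref{obs:basic}\ref{o:ideal}, and apply \eqref{eq:cofinal} to some $z\in J$.
The resulting ideal $I$ satisfies $I\prec J$, so Lemma \ref{lem:follow}\ref{f:exist} gives an ideal of rank greater than $\beta$.

Call a family of ideals \emph{large} if its ranks are cofinal in $\alpha$, and \emph{small} otherwise.
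A finite union of small families is small.
We use \emph{almost all} to mean all but a small family.

We will need a version of Lemma \ref{lem:follow}\ref{f:exist} in which $K$ is at least as long as $J$, in the following sense.
For each ordinal $\gamma$, define recursively $\cI_\gamma$ to be the family of ideals $J$ such that
\[
\text{for all $\delta<\gamma$ and $x\in J$, there is $J'\in\cI_\delta$ with $x\in J'\prec J$.}
\]
Thus $\cI_0$ contains all ideals, and $\cI_\gamma$ shrinks as $\gamma$ grows.
If $\cI_{\gamma+1}=\cI_\gamma$, then this family is empty, since otherwise we could build a decreasing sequence of ideals with a common point.
There are only countably many ideals, so $\cI_\gamma=\varnothing$ for some countable $\gamma$.

Given an ideal $E$, consider the first of these families which omits $E$.
Its definition provides an ordinal $\gamma(E)$ and a point $x(E)\in E$ such that
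\begin{equation}\label{eq:top}
E\in\cI_{\gamma(E)},\quad\text{and no $J\in\cI_{\gamma(E)}$ satisfies $x(E)\in J\prec E$.}
\end{equation}

\begin{lemma}\label{lem:long}
If $I\prec J$ and $J\in\cI_\gamma$, then $I$ is followed by some $K\in\cI_\gamma$ with $K\subseteq J$ and $K\not\prec J$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$, which is countable.
The case $\gamma=0$ is Lemma \ref{lem:follow}\ref{f:exist}.

For $\gamma>0$, enumerate $J$ as $x_1,x_2,\dotsc$, and take a sequence $\delta_1,\delta_2,\dotsc$ of ordinals below $\gamma$ in which each such ordinal occurs infinitely often.
Put $J_0=I$.
Given $J_{m-1}\prec J$, there is a point of $J$ which is an upper bound of both $x_m$ and $J_{m-1}$.
So we can choose $J_m\in\cI_{\delta_m}$ with $x_m\in J_m$ and $J_{m-1}\prec J_m\prec J$.

Put $K_0=I$.
Given $K_{m-1}\subseteq J_{m-1}$, the induction hypothesis gives $K_m\in\cI_{\delta_m}$ which follows $K_{m-1}$ and satisfies $K_m\subseteq J_m$ and $K_m\not\prec J_m$.
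The ideal $K=\bigcup_mK_m\subseteq J$ follows $I$ by Lemma \ref{lem:follow}\ref{f:limit}.
It lies in $\cI_\gamma$, because $K_m\prec K$ for all $m$ and each $\delta<\gamma$ occurs infinitely often.
Finally, an upper bound of $K$ in $J$ would lie in some $J_m$ with $m\geq 1$, contradicting $K_m\not\prec J_m$.
\end{proof}

Let $G\subseteq\dn z^*$ be an open down-set.
A \emph{$G$-row} is an ideal $K\not\prec G$ such that $K\subseteq E$ and $K\in\cI_{\gamma(E)}$ for some component $E$ of $G$.

\begin{lemma}\label{lem:rows}
If $I\prec G$, then there is a $G$-row $K$ with $I\prec K$ and $\rho(K)>\rho(I)$.
In particular, the $G$-rows form a large family.
\end{lemma}

\begin{proof}
Put $K_0=I$.
As long as $K_i\prec G$, choose a component $E$ with $K_i\prec E$, and let $K_{i+1}$ be given by Lemma \ref{lem:long} applied to $K_i$, $E$ and $\gamma(E)$.
The ideals $K_i$ increase and $K_{i+1}\not\prec E$, so no component is chosen twice.
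The process therefore stops, after at least one step, at a $G$-row as required.
The last assertion follows from \eqref{eq:cofinal}.
\end{proof}

For down-sets $G,G'\subseteq\dn z^*$, say that $G'$ \emph{catches} $G$ if almost all ideals $I$ with $I\prec G$ also satisfy $I\prec G'$.
This relation is reflexive and transitive.
The next lemma produces one level of $H$, together with a down-set in which to continue the construction.

\begin{lemma}\label{lem:level}
Let $G\subseteq\dn z^*$ be an open down-set.
There are an open down-set $G^+\subseteq G$, a point $z\in G\setminus G^+$, and a large family $\cL$ of ideals such that, for each $K\in\cL$,
\[
z\in K\subseteq G,\qquad K\not\prec G,\qquad\text{and}\qquad G^+\text{ catches }K.
\]
\end{lemma}

\begin{proof}
Fix $g\in G$.
If an open down-set $G'\subseteq G$ catches $G$, then almost all $G'$-rows $K$ satisfy $K\not\prec G$.
By Lemma \ref{lem:rows} there is such a row, and it is not contained in $\dn g$.
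Hence $g^-\in G'$.
By Observation \ref{obs:basic}\ref{o:wf}, we may therefore choose an inclusion-minimal open down-set $G'\subseteq G$ which catches $G$.

We claim that every point of $G'$ lies in a large family of $G'$-rows.
Let $G''\subseteq G'$ be the down-set of points with this property.
For $h\in G'$, no $G'$-row is contained in $\dn h$, so they all contain $h^-$.
Thus $G''\neq\varnothing$, and so $Q\setminus G''$ is generated by finitely many minimal elements.
Each of these lies in only a small family of $G'$-rows, so almost all $G'$-rows are contained in $G''$.

Two things follow.
First, each point of $G''$ lies in an ideal contained in $G''$, so $G''$ is open.
Second, $G''$ catches $G'$ by Lemma \ref{lem:rows}, and hence catches $G$.
By minimality $G''=G'$, which proves the claim.

Now let $E$ be a component of $G'$, and put $\gamma=\gamma(E)$.
As $E$ is directed and is contained in no other component, there is $z\in E$ with $z\geq x(E)$ which lies in no other component.
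Let
\[
\cM=\{K\in\cI_\gamma : z\in K\subseteq E\}.
\]
Every $G'$-row containing $z$ belongs to $\cM$, so $\cM$ is large by the claim.
Each $K\in\cM$ satisfies $K\not\prec E$ by \eqref{eq:top}.
Since $\up z\cap G'\subseteq E$, it follows that $K\not\prec G'$.

For $\beta<\alpha$, use Observation \ref{obs:basic}\ref{o:wf} to choose $K_\beta$ inclusion-minimal among the members of $\cM$ of rank at least $\beta$.
Let $G^+$ be the union of all ideals which are contained in $E$ and do not contain $z$.

Suppose that $I\prec K_\beta$ and $\rho(I)\geq\rho(K_\beta)$.
By Lemma \ref{lem:long}, $I$ is followed by some $K\in\cI_\gamma$ with $K\subseteq K_\beta$.
Then $\rho(K)>\rho(K_\beta)\geq\beta$, so $K\neq K_\beta$.
The minimality of $K_\beta$ now forces $z\notin K$.
Hence $K\subseteq G^+$, and so $I\prec G^+$.

This shows that $G^+$ catches $K_\beta$.
Such ideals $I$ exist by \eqref{eq:cofinal}, so $G^+$ is non-empty and therefore open.
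Finally, let $\cL$ consist of those $K_\beta$ with $K_\beta\not\prec G$.
The ideals $K_\beta$ form a large family and satisfy $K_\beta\not\prec G'$.
As $G'$ catches $G$, the family $\cL$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minor}]
Let $G_0\subseteq\dn z^*$ be any ideal.
Applying Lemma \ref{lem:level} repeatedly gives open down-sets $G_{n+1}=G_n^+$, points $z_n\in G_n\setminus G_{n+1}$, and large families $\cL_n$.
We choose ideals $R_{n,x}\in\cL_n$, for $n,x\in\NN$, such that
\begin{enumerate}[label=(\alph*)]
\item\label{r:a} $R_{n,x}\not\subseteq R_{n,u}$ whenever $x>u$;
\item\label{r:b} $R_{n,x}\not\prec R_{n,u}$ for all $x$ and $u$;
\item\label{r:c} $R_{n,x}\not\prec R_{n-1,u}$ whenever $n\geq 1$ and $x\geq u$.
\end{enumerate}

Property \ref{r:b} is automatic, as every $K\in\cL_n$ satisfies $K\subseteq G_n$ and $K\not\prec G_n$.
For the other two we proceed by induction on $n$.
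If $n\geq1$, then $G_n$ catches each $R_{n-1,u}$, so almost all $K\in\cL_n$ satisfy $K\not\prec R_{n-1,u}$.
For any $n$, we can therefore pick distinct $R_{n,0},R_{n,1},\dotsc\in\cL_n$ satisfying \ref{r:c}.
These all contain $z_n$.
By Ramsey's theorem and Observation \ref{obs:basic}\ref{o:wf}, some subsequence satisfies \ref{r:a}, and passing to it preserves \ref{r:c}.

We now choose points $f(x,y,n)\in R_{n,x}$ for $(x,y,n)\in H$, by induction on $y$, such that
\begin{enumerate}[label=(\arabic*)]
\item\label{p:1} $f(x,y,n)\geq z_n$;
\item\label{p:2} $f(x,y,n)\notin R_{n,u}$ for all $u<x$;
\item\label{p:3} $f(x,y,n)\not\leq f(u,v,m)$ whenever $v<y$ and either $m=n$, or $m=n-1$ and $u\leq x$.
\end{enumerate}
Since $u\leq v$ in $H$, only finitely many requirements are placed on each point.
Each of them is met by some point of $R_{n,x}$, because $z_n\in R_{n,x}$ and \ref{r:a}--\ref{r:c} hold.
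Each is also preserved on moving upwards.
As $R_{n,x}$ is directed, they can all be met at once.

Let $p=(x,y,n)$ and $q=(u,v,m)$ satisfy $p\not\leq q$ in $H$, so that $m\geq n-1$.
We check that $f(p)\not\leq f(q)$.
\begin{itemize}
\item If $m>n$, then $f(q)$ lies in the down-set $G_{n+1}$, while $f(p)$ does not, by \ref{p:1}.
\item If $m=n$, then either $x>u$ and \ref{p:2} applies, or $y>v$ and \ref{p:3} applies.
\item If $m=n-1$, then $x\geq u$ and $2y\geq x+y>2(u+v)\geq 2v$, so \ref{p:3} applies.
\end{itemize}
Thus $H$ is a minor of $Q$.
\end{proof}

\subsection{Completing the proof}

It remains to check that $H$ is itself a counterexample.
The following is Hollom's argument from \cite{H1}, restricted to $H$.

\begin{proposition}\label{prop:spineless}
The poset $H$ has no spine.
\end{proposition}

\begin{proof}
Suppose that $C$ is a spine, and let $\varphi(p)$ be the point of $C$ in the same part as $p$.
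Then $\varphi$ is injective on chains, and $\varphi(p)$ is equal to or incomparable with $p$.
Call $x+y$ the \emph{height} of $(x,y,n)$.

If $(u,v,n)\in C$ and $C\cap L_{n+1}$ is infinite, then $C$ contains a point $(x,y,n+1)$ of height greater than $2(u+v)$, and this forces $x<u$.
As first coordinates cannot decrease forever, there is $n\geq1$ for which $C\cap L_n$ is finite.

Take $a$ large, and consider the chain $F=\{(a,y,n):a\leq y\leq3a\}$.
It lies strictly above $C\cap L_n$, so $\varphi(F)\subseteq L_{n-1}\cup L_{n+1}$.
We claim that $\varphi(F)$ misses $L_{n+1}$.
If $C\cap L_{n+1}$ is finite, then $F$ lies above it, and the claim holds.

Otherwise write $C\cap L_{n+1}$ as $c_0<c_1<\cdots$, let $x_0$ be the first coordinate of $c_0$, and let $B=[c_0,c_j]\subseteq L_{n+1}$.
All points of $B$ are comparable with all points of $C\setminus B$, so $\varphi(B)\subseteq C\cap B$.
Every maximal chain of $B$ has exactly one point of each height occurring in $B$, and so $\varphi$ maps it bijectively onto $C\cap B$.

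If $(x+1,y,n+1)$ and $(x,y+1,n+1)$ both lie in $B$, then $B$ has two maximal chains which differ only in these two points.
The two points therefore have the same image.
It follows that $\varphi$ is constant on the points of $B$ of any given height.
Taking $j$ large, we see that each $c_i$ equals $\varphi(d)$, where $d\in L_{n+1}$ has first coordinate $x_0$ and the same height as $c_i$.
For $a>x_0$, all of $F$ lies above $d$, so $c_i\notin\varphi(F)$.
This proves the claim.

Thus $\varphi(F)\subseteq L_{n-1}$.
Every point of $L_{n-1}$ of height at least $2a$ lies above $F$.
So $\varphi(F)$ is a chain of $2a+1$ points of $L_{n-1}$ with heights in $\{0,\dotsc,2a-1\}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be a countable poset without a spine.
If $P$ has an infinite antichain, then $H$ is a minor of $P$.
Otherwise $P$ is FAC, and it is bad by Lemma \ref{lem:tube}.
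By Propositions \ref{prop:cascade} and \ref{prop:minor}, $H$ is a minor of $P$ or of $P^*$, and so $H$ or $H^*$ is a minor of $P$.

Proposition \ref{prop:spineless} shows that $H$, and hence $H^*$, has no spine.
Suppose that $f$ witnesses that $H^*$ is a minor of $H$.
In $H^*$ there are a point $z$ and a decreasing sequence $p_0>p_1>\cdots$ lying above $z$.
Then $f(p_i)\not\leq f(p_j)$ for $i<j$, and every $f(p_i)$ lies in $H\setminus\dn f(z)$.
This set is contained in finitely many levels, so it is a wqo, and we have a contradiction.
Reversing both orders shows that $H$ is not a minor of $H^*$ either.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:width}]
A map witnessing a minor preserves incomparability, so ordinal width cannot increase on passing to a minor.
It is also unchanged by reversal.
By Theorem \ref{thm:main}, it therefore suffices to show that $w(H)=\omega\cdot2$.

For each $c$, the antichain $\{(i,2c-i,0):0\leq i\leq c\}$ is incomparable with all points $(x,y,1)$ having $x\geq c$ and $x+y>4c$.
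These points contain arbitrarily large antichains.
Hence $w(H)\geq\omega+c$ for all $c$.

Conversely, let $p\in L_n$.
Then $\inc(p)\cap L_n$ is a finite union of chains, and $\inc(p)$ has only finitely many points in levels of smaller index.
So $\inc(p)=X_1\cup X_2$, where $X_1$ has some finite width $b$ and $X_2\subseteq L_{n+1}$.

We show by induction on $b$ that any set $X$ of this form has $w(X)\leq\omega+b$.
If $q\in X_2$, then $\inc(q)\cap X$ has finite width.
If $q\in X_1$, then $\inc(q)\cap X$ has the same form with a smaller value of $b$.
This completes the induction, and so $w(H)\leq\omega\cdot2$.
\end{proof}

\section{Concluding remarks and open problems}

We have determined the excluded minors for the existence of spines in countable posets.
The proof shows more: a countable poset with neither $H$ nor $H^*$ as a minor has a maximal tube.
So for a minor-closed class of countable posets, Hollom's sufficient condition is also necessary.
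All members of the class have spines if and only if they all have maximal tubes.

Our results say nothing about uncountable posets.
There a maximal tube no longer guarantees a spine, since a countable tube may absorb an uncountable chain.

\begin{question}
Does every poset without a spine, of any cardinality, have $H$ or $H^*$ as a minor?
\end{question}

We have also treated only the case of a single chain.
The full conjecture of Aharoni and Korman asks for $k$ chains and a partition into antichains in which each part $A$ meets $\min(|A|,k)$ of the chains.

\begin{question}
Does this hold for every $k$ in each countable poset with neither $H$ nor $H^*$ as a minor?
\end{question}

Finally, one may ask what remains true if adding relations is not allowed.

\begin{question}
If every subposet of a countable FAC poset $P$ has a spine, must $P$ have a maximal tube?
\end{question}

\end{document}
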